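\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}
\newcommand{\Scout}{\textnormal{\textsc{Scout}}}
\newcommand{\Harvest}{\textnormal{\textsc{Harvest}}}

\title{Adaptive Vantage Point Selection:\\ The Exponent $5/9$ and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{vantage point selection} problem, the edges of a known $n$-vertex graph have hidden capacities, and a query at a vertex exposes the bottleneck of every shortest path starting there. An algorithm with $\alpha k$ queries competes, in the number of exposed edges, against the best $k$ queries. Gao, Wein, and Wu determined the optimal non-adaptive competitive ratio and left the adaptive setting open.

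We first settle the case of few queries. For every budget between $3$ and $\log^{O(1)}n$, the optimal adaptive ratio is $\tilde\Theta(n^{5/9})$. This lies strictly between the ratio $\tilde\Theta(\sqrt n)$ for trees and the non-adaptive ratio $\tilde\Theta(n^{2/3})$.

For all $\alpha k\ge3$, we give a polynomial-time adaptive algorithm with ratio
\[
\tilde O\left(\max\left\{1,\ \frac{\sqrt n}{\alpha\sqrt k},\
\min\left(\frac{n^{4/7}}{\alpha^{10/7}k},\frac{n^{5/9}}{\alpha^{4/3}k^{5/6}}\right)\right\}\right).
\]
We prove a matching lower bound whenever $\alpha^{12}k^{21}\ge n^2$, and a lower bound within a factor $\tilde O(n^{1/99})$ for all parameters. In particular, up to polylogarithmic factors, general graphs are as easy as trees exactly when $\alpha^6k^7\ge n$.
\end{abstract}

\section{Introduction}

Vantage point selection was introduced by Ashvinkumar, Chowdhury, Gao, Goswami, Mitchell, and Polishchuk~\cite{ACG}. We are given a weighted undirected graph in which shortest paths are unique, and whose edges carry distinct hidden \emph{capacities}. A \emph{query} at a vertex $v$ reveals, for each destination, the edge of least capacity on the shortest path from $v$. An algorithm makes $\alpha k$ queries, where $\alpha\ge1$, and reveals $\ALG_{\alpha k}$ distinct edges. The best $k$ queries for the actual capacities reveal $\OPT_k$ edges. The \emph{competitive ratio} is the worst-case value of $\OPT_k/\E[\ALG_{\alpha k}]$. This paper is about \emph{adaptive} algorithms, which see the answer to each query before choosing the next.

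\paragraph{Motivation}
The problem models the measurement of link capacities on the Internet, where sending probes is cheap but gaining access to a machine to send them from is expensive~\cite{ACG}. Measurements can be made one site at a time, and the original worst-case formulation in~\cite{ACG} is adaptive. One would like to know how much a measurement says about where to measure next.

\paragraph{Prior Work}$ $\\
\textbf{Adaptive setting.}
Ashvinkumar et al.~\cite{ACG} proved that every randomized adaptive algorithm has ratio $\tilde\Omega\big(\sqrt n/(\alpha\sqrt k)\big)$, and matched this bound on trees. We call it the \emph{tree bound}. For planar graphs they obtained $O\big(n^{2/3}/(\alpha k^{2/3})\big)$. They gave a stronger lower bound only for a variant in which different sources break ties between shortest paths inconsistently.

\smallskip\noindent\textbf{Non-adaptive setting.}
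Gao, Wein, and Wu~\cite{GWW} showed that the optimal non-adaptive ratio on general graphs is
\[
\tilde\Theta\left(\min\left\{\frac n{\alpha k},\max\left(\sqrt{\frac n\alpha},\frac{n^{2/3}}{\alpha k^{1/3}}\right)\right\}\right).
\]
With a single query there is nothing to adapt to, so their bound of $\tilde\Theta(n^{2/3})$ settles that case. They asked how closely general graphs can approach the tree bound, and posed the adaptive setting as an open problem.

\begin{center}
\emph{Question: What is the optimal adaptive competitive ratio on general graphs?\\ When does it equal the tree bound?}
\end{center}

\subsection{Our Results}

We begin with small budgets, where the answer is neither of the two known exponents.

\begin{theorem}\label{thm:few}
If $3\le\alpha k\le\log^{O(1)}n$, then the optimal competitive ratio of randomized adaptive algorithms is $\tilde\Theta(n^{5/9})$. It is attained in polynomial time with three queries.
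\end{theorem}

To state the general result, let
\[
\rho_0:=\frac{\sqrt n}{\alpha\sqrt k},\qquad
\rho_1:=\frac{n^{4/7}}{\alpha^{10/7}k},\qquad
\rho_2:=\frac{n^{5/9}}{\alpha^{4/3}k^{5/6}}.
\]

\begin{theorem}\label{thm:main}
For all positive integers $\alpha,k$ with $3\le\alpha k\le n$, there is a randomized polynomial-time adaptive algorithm with competitive ratio
\[
\tilde O\big(\max\{1,\rho_0,\min(\rho_1,\rho_2)\}\big).
\]
If $\alpha^{12}k^{21}\ge n^2$, this is optimal up to polylogarithmic factors. Otherwise it is optimal up to a factor $\tilde O\big((n^2/(\alpha^{12}k^{21}))^{1/198}\big)\le\tilde O(n^{1/99})$.
\end{theorem}

Our bounds answer the second half of the question for all parameters.

\begin{corollary}\label{cor:threshold}
If $\alpha^6k^7\ge n$, the optimal adaptive ratio is $\tilde\Theta(1+\rho_0)$, as on trees. If $\alpha^6k^7\le n^{1-\varepsilon}$, it is $\tilde\Omega(n^{\varepsilon/22}\rho_0)$.
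\end{corollary}

For example, when $\alpha=1$ the optimal ratio is $\tilde\Theta(n^{4/7}/k)$ for $n^{2/21}\le k\le n^{1/7}$, and $\tilde\Theta(\sqrt{n/k})$ for all larger $k$. Also, $\tilde\Theta(\sqrt{nk})$ adaptive queries are necessary and sufficient for a polylogarithmic ratio, whereas non-adaptive algorithms need $\tilde\Omega(n)$.

Two cases remain open. One is the exact exponent when $\alpha k$ is more than polylogarithmic but $\alpha^{12}k^{21}<n^2$. The other is a budget of exactly two queries, for which our proof gives the upper bound $\tilde O(n^{4/7})$.

\section{Technical Overview}

In this section $k=1$, the budget is a constant, and we ignore logarithmic factors.

\subsection{Algorithm}

Call $t$ a \emph{target} of $x$ if the last edge of the shortest path from $x$ to $t$ is its bottleneck. A query at $x$ reveals one edge per target. Adaptivity helps because a query at $t$ lists the set $A(t)$ of vertices that have $t$ as a target.

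Suppose the optimal vertex $x$ has $D$ targets, and our best strategy reveals $\tau$ edges in expectation. The ratio is $\beta=D/\tau$. A random vertex is a target of $x$ with probability $p=D/n$. On average $|A(t)|\le\tau$. If the targets of $x$ obeyed this bound, a second query in $A(t)$ would find $x$ with overall probability $p/\tau=\beta/n$, giving $\beta\le\sqrt n$. So a harder instance must put many decoys in these sets. Write $\beta^2=\Delta n$. We prove two constraints on $\Delta$.

\paragraph{Hubs.}
By a minimax argument, if no distribution of queries is guaranteed more than $\tau$ edges, then the graph has a hub labeling with $\tau$ hubs per vertex. A typical hub of $x$ inherits $D/\tau$ of its targets. If a target has few decoy hubs, we can guess the right one. If it has many, a random hub already reaches many targets. Balancing the two gives $\tau\ge\Delta^2$.

\paragraph{Intersections.}
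Most targets have $|A(t)|\le n/\beta$, or a random query would do too well. Let $m$ be the typical size of $A(t)\cap A(t')$. Sampling from $A(t)$ gives $pm\beta/n\le1/\beta$, and sampling from $A(t)\cap A(t')$ gives $p^2/m\le1/\beta$. Hence $\tau\Delta=p\beta\le n^{1/3}$.

\medskip
Together these give $\Delta\le n^{1/9}$, that is, $\beta\le n^{5/9}$. For larger budgets we add a two-stage search, which first locates a hub and then $x$, and a procedure that handles targets shared by many optimal vertices.

\subsection{Lower Bound}

Let $n=w^9$. The graph has $w^9$ candidates, $w^6$ hubs, and $w^5$ blocks of $w^4$ edges each. A candidate is attached to $w^2$ hubs, and a hub to $w$ blocks. One hidden candidate reveals all $w^7$ edges below it. Hiding the optimum among symmetric candidates, and diverting irrelevant paths through low-capacity shortcuts, are ideas from~\cite{GWW}.

We cannot prevent an adaptive algorithm from learning about the hidden candidate. Instead, each factor $w$ in reward will cost it a factor $w$ in probability.
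\begin{center}
\begin{tabular}{lcccc}
\toprule
what is found & one block & one hub & $w$ hubs & everything\\
\midrule
edges revealed & $w^4$ & $w^5$ & $w^6$ & $w^7$\\
probability & $w^{-2}$ & $w^{-3}$ & $w^{-4}$ & $w^{-5}$\\
\bottomrule
\end{tabular}
\end{center}
The last step is the hardest to protect. Two hubs must leave $w$ possible candidates, and no query may test many of them at once. We attach a symmetric $3\times3$ matrix $M$ over $\F_w$ to each candidate, so that a hub discloses one product $Mc$. Two products determine $M$ up to one scalar, and symmetry implies that any other matrix tests at most one value of that scalar. This is a form of the classical near-polygon property of symplectic dual polar spaces (see~\cite{BCN}).

\section{Preliminaries}

Let $G=(V,E)$ have $n$ vertices. For distinct $u,v$ in one component, $\pi(u,v)$ is their shortest path and $b(u,v)$ is its edge of least capacity.

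\paragraph{Query model.}
A query at $u$ returns the set $R(u)$ of all edges $b(u,v)$. Our algorithm uses only this set. Our lower bound holds even if the capacities of these edges are returned as well.

\paragraph{Targets.}
Write $x\to t$ if $b(x,t)$ is the last edge of $\pi(x,t)$. Since subpaths of shortest paths are shortest, $R(x)$ consists of the \emph{records} on shortest paths from $x$: the edges whose capacity is below that of all earlier edges. This gives three facts, the last of which appears in~\cite{ACG}.
\begin{enumerate}[label=(F\arabic*),itemsep=0em]
\item The map $t\mapsto b(x,t)$ is a bijection from $\{t: x\to t\}$ to $R(x)$.
\item A query at $t$ determines $b(x,t)$ for every $x$, as the last edge of $R(t)$ on $\pi(t,x)$. Hence it determines whether $x\to t$.
\item If $x\to t$, then every vertex of $\pi(x,t)$ reveals $b(x,t)$.
\end{enumerate}
A vertex is \emph{covered} once an edge incident to it has been revealed.

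\paragraph{Notation.}
We write $f\lesssim g$ for $f=\tilde O(g)$, and $f\approx g$ for $f=\tilde\Theta(g)$. ``With high probability'' means with probability $1-n^{-c}$ for an arbitrarily large constant $c$. We use Chernoff bounds also for sampling without replacement, where the moment generating function is at most that for sampling with replacement~\cite{Hoe}.

\section{Upper Bound}

We prove the following form of the upper bound.

\begin{theorem}\label{thm:ub}
Let $1\le k\le q\le n$. There is a randomized polynomial-time algorithm that makes $\tilde O(q)$ adaptive queries, and at most three if $q=1$, whose ratio against $\OPT_k$ is
\[
\tilde O\left(\max\left\{1,\ \frac{\sqrt{nk}}q,\ \min\left(\frac{n^{4/7}k^{3/7}}{q^{10/7}},\frac{n^{5/9}k^{1/2}}{q^{4/3}}\right)\right\}\right).
\]
\end{theorem}

Given a budget $\alpha k\ge3$, take the largest $q$ that it can pay for, so that $q\approx\alpha k$. Apply Theorem~\ref{thm:ub} with $k'=\min\{k,q\}$ in place of $k$. Since $\OPT_k\le\lceil k/k'\rceil\OPT_{k'}\lesssim\OPT_{k'}$, this gives the upper bounds in Theorems~\ref{thm:few} and~\ref{thm:main}. We may delete isolated vertices; if fewer than $q$ vertices remain, we query them all.

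\subsection{The Algorithm}

The procedure $\Sample(Y)$ queries $q$ independent uniform elements of $Y$. It hits a given $Y'\subseteq Y$ with probability at least $\frac12\min\{1,q|Y'|/|Y|\}$. We define $\Sample(\mu)$ for a distribution $\mu$ in the same way. Any step that would draw from an empty set is skipped.

\subsubsection{Finding Hubs}

We use a variant of hub labelings~\cite{CHKZ} in which some hubs are shared by all vertices.

\begin{lemma}\label{lem:hub}
Without any queries, one can compute a number $\Lambda$, a distribution $\mu$ on $V$, and vertex sets $S$ and $H(v)$ for $v\in V$, such that:
\begin{enumerate}[itemsep=0em]
\item for all capacities, $\Sample(\mu)$ reveals at least $\Lambda/2$ edges in expectation;
\item $|S|\lesssim1+\Lambda$, and $|H(v)|\lesssim1+\Lambda/q$ for all $v$;
\item every path $\pi(u,v)$ contains a vertex $h(u,v)\in S\cup(H(u)\cap H(v))$.
\end{enumerate}
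\end{lemma}

We fix these objects from now on. Let $W_L$ be the set of vertices that belong to at least $L$ of the sets $H(v)$.

\subsubsection{Turning Covered Vertices into Edges}

Many optimal vertices may reveal different edges at the same target. The next subroutine shows that it is enough to cover the target once. For $C,X\subseteq V$, let
\[
R_C(X):=\{b(x,t): x\in X,\ t\in C,\ x\to t\},\qquad
\phi(C):=\max_{|X|\le k}|R_C(X)|,
\]
and $\Phi(C):=|C|+\phi(C)$. Both functions are monotone, and $\phi(V)=\OPT_k$.

\begin{lemma}\label{lem:harvest}
There is a procedure $\Harvest(C)$ that makes $\tilde O(q)$ queries and has the following properties with high probability, for some $\lambda=\log^{O(1)}n$.
\begin{enumerate}[itemsep=0em]
\item If $\phi(C)\ge2k|C|/q$, it reveals at least $\phi(C)/16$ edges.
\item It returns a number between $\Phi(C)/\lambda$ and $\lambda\Phi(C)$.
\end{enumerate}
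\end{lemma}

\subsubsection{Finding a Target}

For an edge $e$ with endpoint $t$, let $n_{e,t}$ count the vertices $x$ with $x\to t$ and $b(x,t)=e$. Define
\[
A(t):=\{x: x\to t,\ n_{b(x,t),t}\le n/q\},\qquad
A(t,h):=\{x\in A(t): h(x,t)=h\},
\]
and $W_L(t):=\{h\in W_L: A(t,h)\ne\emptyset\}$. By (F2), a query at $t$ determines these sets. By (F3), a query in $A(t)$ or in $W_L(t)$ covers $t$.

Order the vertices by decreasing $|A(t)|$, breaking ties by index. The first $\lfloor n/q\rfloor$ are \emph{heavy} and the others are \emph{light}. The procedure $\Scout$ runs $\Sample(V)$ and returns the sampled vertex that comes first in this order. Each heavy vertex is returned with probability at least $\frac qn(1-\frac1q)^{q-1}\ge\frac q{3n}$.

\subsubsection{The Final Algorithm}

Choose $L$ uniformly among the powers of two in $[1,n]$, and run one of the following branches, chosen uniformly.
\begin{enumerate}[label=\textbf{Branch \arabic*.},leftmargin=*,itemsep=0.1em]
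\item Run $\Sample$ on one of $\mu$, $V$, $S$, $W_L$, chosen uniformly.
\item Run $\Sample(V)$, obtaining $t_1,\dots,t_q$. Run $\Sample(\bigcup_jA(t_j))$.
\item Let $t\gets\Scout$. Run $\Sample(A(t))$.
\item Let $t\gets\Scout$. Run $\Sample(W_L(t))$.
\item Let $t\gets\Scout$. Draw $h\in H(t)$ uniformly and run $\Sample(A(t,h))$.
\item Let $t\gets\Scout$. Draw $y_1,\dots,y_q\in A(t)$ uniformly and independently. Query each $h_j:=h(y_j,t)$, and let $C_j$ be the set of endpoints of the edges in $R(h_j)$. Starting from $J=\{1,\dots,q\}$, repeatedly split $J$ into two halves and keep the half $J'$ for which $\Harvest(\bigcup_{j\in J'}C_j)$ returns the larger number. When $J=\{j\}$, run $\Sample(A(t,h_j))$.
\item Let $t\gets\Scout$ and $t'\gets\Scout$. Run $\Sample(A(t)\cap A(t'))$.
\end{enumerate}
Let $C$ be the set of vertices covered by the branch. Finish with $\Harvest(C)$ and $\Harvest(V)$.

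If $q=1$, we omit Branch 6 and the two final calls. The algorithm then makes at most three queries.

\subsection{Competitive Ratio Analysis}

\subsubsection{Proof of Lemma~\ref{lem:hub}}

\begin{proof}
We add shared hubs to the standard linear relaxation of hub labeling (see~\cite{AMO}). Consider the polytope of values $y_h,y_{v,h}\in[0,1]$ satisfying
\[
\sum_{h\in\pi(u,v)}\big(y_h+\min\{y_{u,h},y_{v,h}\}\big)\ge1\qquad\text{for every path }\pi(u,v).
\]
By the minimax theorem,
\[
\Lambda:=\min_y\Big(\sum_hy_h+q\max_v\sum_hy_{v,h}\Big)
=\max_\mu\min_y\Big(\sum_hy_h+q\sum_v\mu(v)\sum_hy_{v,h}\Big).
\]
An optimal $y$ on the left and an optimal $\mu$ on the right can be found by linear programming.

Fix any capacities. For each edge $e$, choose an endpoint $h_e$ and let $\mu_e:=\mu(\{v:e\in R(v)\})$. If $q\mu_e\ge1$, set $y'_{h_e}=1$. Otherwise set $y'_{v,h_e}=1$ for all $v$ with $e\in R(v)$. All other values are $0$. This solution is feasible because $b(u,v)\in R(u)\cap R(v)$. Hence $\Lambda\le\sum_e\min\{1,q\mu_e\}$, which is at most twice the expected number of edges revealed by $\Sample(\mu)$.

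To round $y$, draw independent uniform $\theta_h\in[0,1]$, and let $S=\{h:\theta_h\le8y_h\ln n\}$ and $H(v)=\{h:\theta_h\le8y_{v,h}\ln n\}$. A given path violates item 3 with probability at most $n^{-4}$, and item 2 holds with high probability by Chernoff bounds. We repeat the rounding until both hold.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:harvest}}

\begin{proof}
We use the filtering technique from parallel submodular maximization~\cite{BRS,FMZ}. Assume $C\neq\emptyset$. Maintain a set $X$ of queried vertices, initially empty. The \emph{marginal} of $y$ is $|R_C(\{y\})\setminus R_C(X)|$, and it never increases. By (F1), it counts the $t\in C$ with $y\to t$ and $b(y,t)\notin R_C(X)$. By (F2), one query at $t$ checks this condition for all $y$.

For each $\theta=|C|,|C|/2,\dots$ with $\theta\ge|C|/(2q)$, set $Y=V$ and repeat the following $\lceil\log_2n\rceil+2$ times.
\begin{enumerate}[label=(\alph*),itemsep=0em]
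\item Query $\Theta(q\log n)$ fresh uniform elements of $C$. Remove from $Y$ every vertex whose estimated marginal is below $\theta/2$.
\item Query $\Theta(k\log n)$ uniform elements of $Y$ and add them to $X$.
\end{enumerate}
With high probability, each step (a) removes all vertices of marginal below $\theta/4$ and none of marginal at least $\theta$.

Suppose $\phi(C)\ge2k|C|/q$, and consider the threshold with $\phi(C)/(4k)<\theta\le\phi(C)/(2k)$. As long as half of $Y$ has marginal at least $\theta/4$, each draw in (b) gains $\theta/4$ edges with probability at least $1/2$. So with high probability, each step (b) either gains $k\theta/4\ge\phi(C)/16$ edges or makes the next step (a) remove more than half of $Y$. If the latter always happens, $Y$ becomes empty and all marginals are below $\theta$. Then $|R_C(X)|\ge\phi(C)-k\theta\ge\phi(C)/2$. This proves item 1.

Return $|C|+|R_C(X)|$. This is $\tilde O(\Phi(C))$ because $|X|\lesssim k$. It is at least $\Phi(C)/16$, because either the previous paragraph applies or $\phi(C)<2|C|$.
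\end{proof}

\subsubsection{Final Analysis}

Fix the capacities. Let $\Gamma$ be the expected number of edges that the algorithm reveals, and set
\[
\tau:=\frac\Gamma q,\qquad \beta:=\frac{\OPT_k}\Gamma,\qquad
\Delta:=\frac{q^2\beta^2}{nk},\qquad Z:=\frac n{q\beta}.
\]
If $\beta\lesssim1$ or $\Delta\lesssim1$, we are done. We therefore assume $\beta,\Delta\gg1$, where $\gg$ means larger by a power of $\log n$ that exceeds all factors hidden below.

\paragraph{Basic bounds.}
In expectation, $\Sample(V)$ queries $\Omega(q)$ distinct vertices, and it covers all of them. So $\tau\gtrsim1$. Lemma~\ref{lem:hub} then gives $|S|\lesssim q\tau$ and $|H(v)|\lesssim\tau$.

The same call reveals $e$ with probability at least $\frac12\min\{1,qn_{e,t}/n\}$. Hence only $O(\Gamma)$ pairs $(e,t)$ have $n_{e,t}>n/q$, and $\sum_t|A(t)|=O(n\tau)$. In particular, every light vertex has $|A(t)|=O(q\tau)$.

We also have
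\begin{equation}\label{eq:phi}
\E[\Phi(C)]=O(\Gamma)\qquad\text{and}\qquad\OPT_k\le2kn/q.
\end{equation}
For $q>1$, the first bound follows from $\Harvest(C)$ and the fact that covering $C$ reveals at least $|C|/2$ edges. If the second failed, $\Harvest(V)$ would give $\beta=O(1)$. For $q=k=1$, both hold because $\phi(C)\le|C|$ and $\OPT_1<n$.

\paragraph{Reduction to one optimal vertex.}
For each edge revealed by the optimum, choose one pair $(x,t)$ such that $x$ is an optimal query, $x\to t$, and $b(x,t)$ is that edge. Discard the $O(\Gamma)$ pairs with $x\notin A(t)$. By dyadic bucketing, there are a number $\kappa$ and a set $U$ of targets such that each $t\in U$ is the target of between $\kappa$ and $2\kappa$ pairs, and these pairs number $N\approx\OPT_k$ in total. For every $C'\subseteq V$,
\begin{equation}\label{eq:kappa}
\phi(C')\ge\kappa|C'\cap U|.
\end{equation}

Let $D:=\lfloor N/(2k)\rfloor\approx q\tau\beta/k$. Group the $N$ pairs by their first vertex, and cut each group into pieces of size $D$. At most $kD\le N/2$ pairs are left over, so we can select $k$ full pieces. Write them as $(x_i,B_i)$, where $B_i$ is a set of $D$ targets of $x_i$.

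Since $D/\tau\gg1$, we can fix a power of two $L\approx D/\tau$ with $L|H(v)|\le D/100$ for all $v$. The algorithm chooses this $L$ with probability $\tilde\Omega(1)$. Let $p:=qD/n$, which is at most $1$ by~\eqref{eq:phi}. Then
\begin{equation}\label{eq:p}
p\approx\frac{\tau\Delta}\beta,\qquad \frac p\tau\approx\frac{qL}n\approx\frac\Delta\beta\gg\frac1\beta.
\end{equation}

Call a heavy vertex $t$ \emph{noisy} if, when Branch 6 starts from $t$, we have $\Phi(\bigcup_jC_j)\ge\kappa L/\lambda^2$ with probability at least $1/2$. For $q=1$, no vertex is noisy. Each noisy vertex contributes $\tilde\Omega(q\kappa L/n)$ to $\E[\Phi(C)]$. Since a target lies in at most $2\kappa$ pieces, \eqref{eq:phi}--\eqref{eq:p} give
\[
\sum_i|\{t\in B_i: t\text{ noisy}\}|\lesssim\frac{\Gamma n}{qL}\approx\frac{kD}\Delta,
\qquad
\sum_i\E|B_i\cap C|\le2\,\E[\phi(C)]\lesssim\frac{kD}\beta.
\]
By Markov's inequality, some piece $(x,B)$ has at most $D/100$ noisy targets and satisfies
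\begin{equation}\label{eq:piece}
\E|B\cap C|\lesssim\frac D\beta.\qquad\text{In particular,}\quad
\Pr[\text{the branch queries }x]\lesssim\frac1\beta.
\end{equation}
Note that $x\in A(t)$ for all $t\in B$. We now compare each branch with~\eqref{eq:piece}.

\paragraph{Branches 1 and 2: many targets are heavy, but have $|A(t)|\lesssim Z$.}
Suppose half of $B$ is light, so that $q\ge2$. In Branch 2, exactly one $t_j$ is a light element of $B$ with probability $\Omega(p)$. Given this, the other samples are uniform over at least $n/2$ vertices. So with probability at least $1/2$, the set $\bigcup_jA(t_j)$ has size $O(q\tau)$. Hence $x$ is queried with probability $\gtrsim p/\tau\gg1/\beta$, a contradiction.

Thus half of $B$ is heavy. By~\eqref{eq:piece} and Markov's inequality, there is a set $B_1\subseteq B$ of at least $0.48D$ targets that are heavy, are not noisy, and satisfy $\Pr[t\in C]\lesssim1/\beta\ll1$. The calls $\Sample(V)$ and $\Sample(W_L)$, together with $|W_L|\lesssim n\tau/L$, show that for all $t\in B_1$,
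\begin{equation}\label{eq:deg}
|A(t)|\lesssim Z,\qquad |W_L(t)|\lesssim\frac{|W_L|}{q\beta}\lesssim\frac\tau\Delta.
\end{equation}

\paragraph{Branch 3: intersections are small.}
Let $m\ge1$ be a median of $|A(t)\cap A(t')|$ over $(t,t')\in B_1\times B_1$. Then
\[
\frac D\beta\gtrsim\sum_{t,t'\in B_1}\frac qn\min\Big\{1,\frac{q|A(t)\cap A(t')|}Z\Big\}\gtrsim pD\min\Big\{1,\frac{qm}Z\Big\}.
\]
Since $p\beta\approx\tau\Delta\gg1$, we obtain
\begin{equation}\label{eq:one}
qm\tau\Delta\lesssim Z.
\end{equation}

\paragraph{Branch 4: guessing a hub.}
Since $Z=q\beta/(k\Delta)$, inequality~\eqref{eq:one} implies $\tau\ll\beta$. If $\pi(x,t)$ meets $S$, then $\Sample(S)$ covers $t$ with probability $\gtrsim1/\tau\gg1/\beta$. This is impossible for $t\in B_1$, so $h(x,t)\in H(x)\cap H(t)$ for all $t\in B_1$.

Group $B_1$ by the value of $h(x,t)$, and let $B_2$ be the union of the groups of size at least $L$. Then $|B_2|\ge0.47D$. For $t\in B_2$, the hub $h(x,t)$ lies in $W_L(t)$, and by (F3) it covers at least $L$ elements of $B$. By~\eqref{eq:deg}, Branch 4 queries such a hub with probability $\gtrsim p\min\{1,q\Delta/\tau\}$. Since $pL/D\approx\Delta/\beta$, inequality~\eqref{eq:piece} gives $\Delta\min\{1,q\Delta/\tau\}\lesssim1$. As $\Delta\gg1$,
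\begin{equation}\label{eq:tau}
\tau\gtrsim q\Delta^2.
\end{equation}

\paragraph{Branches 5 and 6: the two-stage search.}
We claim that
\begin{equation}\label{eq:two}
q^2\tau\Delta\lesssim Z.
\end{equation}
For $q=1$ this follows from~\eqref{eq:one}, so let $q>1$. For $t\in B_2$, put $a_t:=|A(t,h(x,t))|$. If half of $B_2$ had $a_t\le q$, Branch 5 would query $x$ with probability $\gtrsim p/\tau\gg1/\beta$. So half of $B_2$ has $a_t>q$.

Suppose Branch 6 starts from such a target $t$. Let $\mathcal E_j$ be the event that $h_j=h(x,t)$ and $\Phi(\bigcup_{i\ne j}C_i)<\kappa L/\lambda^2$. Since $t$ is not noisy and the draws are independent, $\Pr[\mathcal E_j]\ge a_t/(2|A(t)|)$. On $\mathcal E_j$, inequality~\eqref{eq:kappa} gives $\Phi(C_j)\ge\kappa L$. Hence the events $\mathcal E_j$ are disjoint. Moreover, on $\mathcal E_j$ the half containing $j$ wins every comparison with high probability, by Lemma~\ref{lem:harvest}. So, given $t$, the branch queries $x$ with probability
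\[
\gtrsim q\cdot\frac{a_t}{Z}\cdot\frac q{a_t}=\frac{q^2}Z.
\]
Therefore $pq^2/Z\lesssim1/\beta$, which is~\eqref{eq:two}.

\paragraph{Branch 7: two targets.}
This branch queries $x$ with probability $\gtrsim p^2\min\{1,q/m\}$, so $(\tau\Delta)^2\lesssim\beta\max\{1,m/q\}$. Inequalities~\eqref{eq:one} and~\eqref{eq:two} say that $q^2\tau\Delta\max\{1,m/q\}\lesssim Z$. Multiplying gives
\begin{equation}\label{eq:three}
q^2(\tau\Delta)^3\lesssim\beta Z=n/q.
\end{equation}

Finally, substituting~\eqref{eq:tau} into~\eqref{eq:two} and~\eqref{eq:three} gives $q^4\beta\Delta^3\lesssim n$ and $q^6\Delta^9\lesssim n$. By the definition of $\Delta$, these read
\[
\beta^7\lesssim\frac{n^4k^3}{q^{10}}\qquad\text{and}\qquad\beta^{18}\lesssim\frac{n^{10}k^9}{q^{24}}.
\]
This is the ratio claimed in Theorem~\ref{thm:ub}. The first bound does not use Branch 7, so two queries suffice for ratio $\tilde O(n^{4/7})$.

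\subsection{Running Time Analysis}

The preprocessing computes all shortest paths, solves a linear program of polynomial size, and rounds its solution an expected constant number of times. Every later step is a polynomial-time computation on the shortest-path trees and the answers received. This completes the proof of Theorem~\ref{thm:ub}.

\section{Lower Bound}

Let $\rho_3:=n^{6/11}/(\alpha^{14/11}k^{8/11})$.

\begin{theorem}\label{thm:lb}
For all positive integers $\alpha,k$ with $\alpha k\le n$, every randomized adaptive algorithm has competitive ratio
\[
\tilde\Omega\left(\max\left\{1,\ \rho_0,\ \min(\rho_1,\rho_3),\ \frac{n^{5/9}}{(\alpha k)^4}\right\}\right).
\]
\end{theorem}

The term $\rho_0$ is the tree bound of~\cite{ACG}, and we prove the last two terms. Theorems~\ref{thm:few} and~\ref{thm:main} and Corollary~\ref{cor:threshold} then follow, because
\[
\frac{\rho_2}{\rho_3}=\Big(\frac{n^2}{\alpha^{12}k^{21}}\Big)^{1/198},\qquad
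\frac{\rho_1}{\rho_0}=\Big(\frac n{\alpha^6k^7}\Big)^{1/14},\qquad
\frac{\rho_3}{\rho_0}=\Big(\frac n{\alpha^6k^5}\Big)^{1/22}.
\]
In this section $q$ is the number of queries, rounded up to a power of two that is at least $2$.

\subsection{Construction}

The parameters are a dimension $d\in\{2,3\}$, a number $r\le k$ of hidden vertices, and powers of two $s,\Delta,\tau,F,Z$ with $s,Z\ge2$ and
\begin{equation}\label{eq:params}
\Delta\le\tau\le\min\{F,s^{d-1}\},\qquad s\le F,\qquad s^d\le\tau^2F,\qquad 2(r-1)\tau\Delta\le F.
\end{equation}
Put $P:=\tau F$ and $a:=s^{d(d-1)/2}$. Note that $a\ge\tau$.

\paragraph{Candidates and bundles.}
Fix $\tau$ distinct vectors in $\{1\}\times\F_s^{d-1}$, called \emph{columns}. A \emph{candidate} is a pair $(\nu,M)$, where $\nu\in\{1,\dots,\tau P/s^d\}$ and $M$ is a symmetric $d\times d$ matrix over $\F_s$. Each column $c$ partitions the candidates by the value of $(\nu,Mc)$. The map $M\mapsto Mc$ is linear and onto, so there are $\tau P$ classes of size $a$. We call them the \emph{bundles} of $c$.

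For a hyperplane $K=v^\perp$ of $\F_s^d$, a \emph{$K$-pencil} is a set $\{(\nu,M+\gamma vv^\top):\gamma\in\F_s\}$. The symmetric matrices that vanish on $K$ are exactly the multiples of $vv^\top$. So two candidates lie in the same $K$-pencil if and only if they have the same $\nu$ and their matrices agree on $K$.

\paragraph{Hubs and blocks.}
Fix $I,J\subseteq\F_F$ with $|I|=\Delta$ and $|J|=\tau$. Each column has its own $P$ \emph{hubs}, indexed by $J\times\F_F$, and its own \emph{blocks}, indexed by $I\times\F_F$. Within a column, hub $(j,u)$ is \emph{linked} to the $\Delta$ blocks $(i,u+ij)$. Thus a block $B$ is linked to a set $H(B)$ of $\tau$ hubs, and two distinct blocks have at most one common hub.

In each column, assign the bundles to the hubs so that every hub gets $\tau$ bundles. The assignment is fixed in Lemma~\ref{lem:design}. A candidate $y$ then has one hub in each column, and we call this set $H(y)$. The $\tau\Delta$ blocks linked to these hubs are the \emph{blocks of $y$}.

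\paragraph{The layered graph.}
The candidates form the top layer. Each hub is the root of a complete binary tree with $a$ leaves, growing upward. The $\tau$ nodes at height $\log_2\tau$ represent the bundles of the hub. The $a/\tau$ leaves above the node of a bundle are each joined to $\tau$ candidates of that bundle, using every such candidate once.

Each block is a complete binary tree with $Z$ leaves, growing downward. Each link is an edge from a hub to the root of a block. All edges have weight $1$, and there are $O(\log n)$ layers. A path is \emph{monotone} if it goes only up or only down. Any two vertices are joined by at most one monotone path.

\paragraph{Shortcut structures.}
For each layer, add a new vertex joined to the whole layer by edges of weight $1/4$. Perturb all weights slightly to make shortest paths unique. Then expand each new vertex into a balanced binary tree whose leaves are the vertices of its layer. The leaf edges keep their weights. The inner edges get positive weights so small that every shortest path contracts to a shortest path of the graph before expansion. All shortcut edges get fixed distinct capacities in $(0,1)$, increasing from each root toward the leaves.

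\paragraph{Capacity distribution.}
A \emph{state} specifies a \emph{label} $\ell(h)$ for each hub $h$, which is one of its bundles, and a bit $\xi(h,B)$ for each link. It also marks some hubs as \emph{true} and some blocks as \emph{good}.

A random \emph{background} $\omega$ is a state with no true hubs and no good blocks. Its labels are uniform, its bits equal $1$ with probability $1/\Delta$, and all of them are independent. To \emph{plant} a candidate $x$, do the following for each $h\in H(x)$: mark $h$ true, set $\ell(h)$ to the bundle containing $x$, set the bits of its links to $1$, and mark its blocks good.

Draw a background and independent uniform candidates $x_1,\dots,x_r$. Call $x_i$ \emph{retained} if it shares no block with any other $x_j$, and plant all retained candidates.

A link $(h,B)$ is \emph{open} if $B$ is good and $\xi(h,B)=1$, and \emph{closed} otherwise. The \emph{barriers} of $h$ are the $\log_2\tau$ edges of its tree that leave the path from $h$ to the node of $\ell(h)$ before that node. So the path from a candidate $y$ down to $h\in H(y)$ avoids the barriers exactly when $y\in\ell(h)$. The capacities are as follows, with ties broken by a tiny perturbation fixed in advance.
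\begin{center}
\begin{tabular}{c|l}
\toprule
capacity & edges\\
\midrule
$1$ & barriers\\
$2$ & closed links\\
$3+j/n$ & edges at depth $j\ge1$ in a block that is not good\\
$4-j/n$ & edges at depth $j\ge1$ in a good block\\
$5$ & open links\\
$5+j$ & all other edges, at height $j\ge1$ above the hubs\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Size and padding.}
The graph has $O(\tau^2Fa+\tau\Delta FZ)$ vertices. We will choose parameters that make this at most $n$, and pad with isolated vertices.

\subsection{Analysis}

\paragraph{Shortest paths.}
The shortcuts let us consider monotone paths only.

\begin{lemma}\label{lem:shortcut}
A query at $u$ reveals $O(\log^2n)$ shortcut edges, and these do not depend on the state. The other edges it reveals are exactly the records on monotone paths from $u$ in the layered graph.
\end{lemma}

\begin{proof}
A monotone path is shortest, since any other route is longer by about $1/2$ or more. A non-monotone path in the layered graph has two consecutive edges that return to the same layer, and a shortcut improves on them. Shortcut edges have the lowest capacities, so no other edge after one is a record. Whether a shortcut edge is a record depends only on other shortcut edges.

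It remains to count. By uniqueness of shortest paths before the expansion, all shortest paths from $u$ that use a given shortcut tree enter it at the same point. An edge traversed downward just after its parent edge is not a record. So every record in this tree touches the path from the entry point to the root. There are $O(\log n)$ such edges in each of the $O(\log n)$ trees.
\end{proof}

\paragraph{A query tests few candidates.}
A \emph{view} is a set of hubs of the form $H(y)$, $H(B)$, or $\{h\}$. For a bundle $U$ of column $c$ and a view $W$, let $f(U,W)$ be the fraction of candidates in $U$ that have a hub in $W$ in a column other than $c$.

\begin{lemma}\label{lem:design}
The bundles can be assigned to the hubs so that the following hold.
\begin{enumerate}[itemsep=0em]
\item For every view $W$ and hyperplane $K$, each $K$-pencil has $O(\log n)$ members with a hub in $W$ in a column outside $K$.
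\item $f(U,W)\lesssim1/s$ for every bundle $U$ and view $W$.
\item With high probability over the background, for all views $W,W'$ and blocks $B$,
\[
\sum_{h\in W'}f(\ell(h),W)\lesssim\frac1s+\frac\tau F,\qquad
\sum_{h\in H(B)}\xi(h,B)f(\ell(h),W)\lesssim\frac1s+\frac\tau{F\Delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the assignment uniformly and independently in each column. All union bounds below are over polynomially many events.

For item 1, fix a pencil $\{(\nu,M+\gamma vv^\top)\}$. In every column outside $K$, its $s$ members lie in distinct bundles. If $W=H(B)$ lies in such a column, the count is hypergeometric with mean $s/F\le1$, so it is $O(\log n)$ with high probability. This also covers $W=\{h\}$.

Now let $W=H(y)$, where $y$ has matrix $M'$. We claim that at most one member of the pencil shares a bundle with $y$ in a column outside $K$. Suppose members $\gamma_1,\gamma_2$ do so in columns $c_1,c_2\notin K$. Then $(M'-M)c_i=\gamma_i(v^\top c_i)v$ for $i=1,2$. Since $M'-M$ is symmetric,
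\[
\gamma_1(v^\top c_1)(v^\top c_2)=c_2^\top(M'-M)c_1=c_1^\top(M'-M)c_2=\gamma_2(v^\top c_1)(v^\top c_2),
\]
so $\gamma_1=\gamma_2$. In each column outside $K$, the number of other members assigned to the hub of $y$ is hypergeometric with mean at most $s/P$. The columns are independent and the total mean is at most $s\tau/P\le1$. So item 1 holds with high probability.

Item 2 follows from item 1. For $d=2$, a bundle of $c$ is a pencil for $K=\operatorname{span}(c)$. For $d=3$, take two distinct planes $K_1,K_2$ containing $c$. Every other column is outside one of them, and for each $i$ the bundle is a disjoint union of $K_i$-pencils.

For item 3, fix a column $c$ and a view $W$. The values $f(U,W)$ for bundles $U$ of $c$ depend only on the assignments in the other columns. Condition on assignments there for which these values are $\lesssim1/s$. Their average is at most $|W|/P\le1/F$. A hub of $c$ gets $\tau$ random bundles, so with high probability the sum of their values is $\lesssim1/s+\tau/F$.

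Fix an assignment that satisfies items 1 and 2 and this last bound for all hubs and views. Over the background, each $f(\ell(h),W)$ then has mean $\lesssim(1/s+\tau/F)/\tau$. Both sums in item 3 have at most $\tau$ independent terms of size $\lesssim1/s$, and the bits reduce the mean by a factor $\Delta$. Chernoff bounds finish the proof.
\end{proof}

\paragraph{A search game.}
Plant one uniform candidate $x$ in a random background. A player adaptively makes $Q$ moves of the following kinds.
\begin{itemize}[itemsep=0em]
\item \emph{Probe a candidate $y$:} learn the labels of $H(y)$.
\item \emph{Probe a hub $h$:} learn its label, the bits of its links, and whether it is true.
\item \emph{Probe a block $B$:} learn the labels of $H(B)$, the bits of its links, and whether it is good.
\end{itemize}
A move \emph{reads} the hubs whose labels it returns, and these form a view. The player \emph{wins} a block of $x$ if it probes the block, or if the block's column lies in the span of the columns of the true hubs it has probed.

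\begin{lemma}\label{lem:game}
Let $g:=\tau$ if $d=2$, and $g:=sQ$ if $d=3$. The expected number of blocks won is
\[
\lesssim\frac QF+\frac{Q^2\Delta^2}P+g\Delta\Big(\frac{Q^2}{F^2}+\frac{Q^3\Delta}{Ps}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that the player is deterministic and is defined on all states. The changes that planting makes for a hub $h$ can affect the answer to a move only if that move reads $h$.

\smallskip\noindent\textbf{Step 1: reading one true hub.}
The real run agrees with the run on $\omega$ until it reads a true hub. The run on $\omega$ is independent of $x$ and reads at most $Q\tau$ hubs. Each hub is in $H(x)$ with probability $1/P$. So a true hub is read with probability $p_1\le Q/F$.

\smallskip\noindent\textbf{Step 2: finding that hub.}
A run \emph{finds} $h$ if it probes $h$ or two distinct blocks of $h$. Let $\omega^h$ be $\omega$ with $h$ marked true, its bits set to $1$, and its blocks marked good, but with all labels unchanged. Let $\omega^B$ be $\omega$ with only $B$ marked good.

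Conditioned on $h\in H(x)$, we can generate the planted state by drawing $\omega$ and then drawing $x$ uniformly from $\ell(h)$. The real run then makes the same moves as the run on $\omega^h$, up to and including the first move that reads another true hub.

Classify each move of the run on $\omega^h$ by what was probed before it, among $h$ and its blocks.
\begin{itemize}[itemsep=0em]
\item \emph{Phase 0: nothing.} The moves up to and including this one are those of the run on $\omega$.
\item \emph{Phase 1: a single block $B$.} The moves up to and including this one are those of the run on $\omega^B$ with $\xi(h,B)$ reset to $1$. Inside an expectation, resetting this bit is the same as multiplying by $\Delta\,\xi(h,B)$. Also, the run on $\omega^B$ probes $B$ only if the run on $\omega$ does, and for each $\omega$ this holds for at most $Q$ blocks.
\item \emph{Phase 2: $h$ has already been found.}
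\end{itemize}
A move in phase 0 can find only the hub that it probes. Given $B$, a move in phase 1 finds at most one $h\in H(B)$, because two blocks have at most one common hub. Hence
\begin{equation}\label{eq:found}
\sum_h\Pr[\text{the run on }\omega^h\text{ finds }h]\le Q+\Delta Q^2\le2\Delta Q^2.
\end{equation}
So the probability that the real run reads exactly one true hub and finds it is $p_1'\le2\Delta Q^2/P$.

\smallskip\noindent\textbf{Step 3: reading two true hubs.}
Let $p_2$ be the probability of this event. Sum over the first true hub $h$ that is read, breaking ties within a move arbitrarily, and over the move $j$ that reads the second. The coupling from Step 2 gives
\[
p_2\le\frac1P\sum_h\E\sum_{j=1}^Q\mathbf 1[h\in W_1\cup\dots\cup W_j]\,f(\ell(h),W_j),
\]
where $W_1,\dots,W_Q$ are the views read in the run on $\omega^h$. We split the sum by the phase of move $j$.

In phase 0 the views are those of the run on $\omega$. Summing Lemma~\ref{lem:design}(3) over pairs of these views bounds the contribution by $\tilde O(Q^2(1/s+\tau/F))$. In phase 1 there are at most $Q$ blocks $B$ and $Q$ moves for each. The second bound in Lemma~\ref{lem:design}(3) gives $\tilde O(\Delta Q^2(1/s+\tau/(F\Delta)))$. Backgrounds that violate these bounds contribute negligibly. In phase 2, \eqref{eq:found} and Lemma~\ref{lem:design}(2) give $\tilde O(\Delta Q^3/s)$. Therefore
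\[
p_2\lesssim\frac{Q^2}{F^2}+\frac{Q^3\Delta}{Ps}.
\]

\smallskip\noindent\textbf{Step 4: leaving a plane, when $d=3$.}
Let $p_3$ be the probability that the columns of the true hubs read span $\F_s^3$. The members of a $K$-pencil $Y$ have the same bundles and hubs in all columns in $K$. Let $\omega^Y$ be obtained from $\omega$ by carrying out the planting for those hubs only. Let $\mathcal G_Y$ be the event that the run on $\omega^Y$ reads at least two of them, and put $\Sigma:=\sum_{K,Y}\Pr[x\in Y]\Pr[\mathcal G_Y]$.

Fix $\omega$ and condition on $x\in Y$. By Lemma~\ref{lem:design}(1), the run on $\omega^Y$ reads a hub of $x$ in a column outside $K$ with probability at most $\sigma=O(Q\log n/s)$. Up to and including such a move, it makes the same moves as the real run. Taking $K$ to be spanned by the first two true hubs read gives $p_3\le\sigma\Sigma$.

On the other hand, suppose $x\in Y$, the event $\mathcal G_Y$ holds, and no such move occurs. Then the columns of the true hubs read in the real run span exactly $K$. These events are disjoint for different $(K,Y)$, so $p_2\ge(1-\sigma)\Sigma$. If $\sigma\le1/2$, we get $p_3\le2\sigma p_2$. If $\sigma>1/2$, the same bound follows from $p_3\le p_2$.

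\smallskip\noindent\textbf{Step 5: counting blocks.}
If no true hub is read, no block is won. If exactly one is read, at most one block is won, or at most $\Delta$ if that hub is found. At most $\tau\Delta$ blocks are ever won. For $d=2$, the expectation is thus at most $p_1+\Delta p_1'+\tau\Delta p_2$. For $d=3$, a plane contains at most $s$ columns, so it is at most $p_1+\Delta p_1'+s\Delta p_2+\tau\Delta p_3$. Since $\tau\le s^2$, the lemma follows.
\end{proof}

\paragraph{Upper bound on $\E[\ALG_{\alpha k}]$.}
Fix an adaptive algorithm and its random bits. By Chernoff bounds, with high probability the background has two properties: every candidate belongs to the labels of $O(\log n)$ of its hubs, and every hub has $O(\log n)$ bits equal to $1$. Other backgrounds contribute $o(1)$ to the expectation, so we assume both properties.

Call a good block \emph{reached} if some query lies in it, or has a downward path into it with no barrier and no closed link. We count revealed edges using Lemma~\ref{lem:shortcut}.
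\begin{itemize}[itemsep=0em]
\item A query in a block reveals at most $\tau$ links, and above them only the $O(\tau\log n)$ barriers. If the block is not good, it reveals $O(\log n)$ edges inside the block.
\item A query in a hub tree reveals, going up, only its $O(\tau)$ incident edges and $O(\log n)$ barriers. Going down, it reveals $O(\log n)$ tree edges, at most $\Delta$ links, and edges of reached blocks.
\item A query at a candidate $y$ reveals $O(\tau\log n)$ edges above the hubs. It reveals an edge below $h$ only if $y\in\ell(h)$. Only $O(\log n)$ such hubs are not true, and each has $\Delta$ links. The other edges revealed lie in reached blocks, or link a reached block to its unique true hub.
\end{itemize}
Hence $\ALG_{\alpha k}\le\tilde O(q\tau)+2Z\cdot|\{\text{reached blocks}\}|$.

To bound the number of reached blocks of $x_i$, we simulate the algorithm in the search game with $x=x_i$. The player is given all other $x_j$, which are independent of $(x_i,\omega)$. It assumes that $x_i$ is retained. This determines which other candidates are planted, and the player applies their changes to the answers it receives. It simulates queries as follows.
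\begin{itemize}[itemsep=0em]
\item For a query in a block, probe the block.
\item For a query in the tree of $h$, probe $h$ unless it is already known to be true. If $h$ is not true, also probe each block $B$ with $\xi(h,B)=1$.
\item For a query at a candidate $y$, probe $y$. Then treat each $h\in H(y)$ with $y\in\ell(h)$ as in the previous item.
\end{itemize}
On a downward path, nothing after a barrier or a closed link is a record. So these moves determine the revealed edges and their capacities.

Probing a true hub of $x_i=(\nu,M)$ in column $c$ gives $(\nu,Mc)$. By linearity, the player knows the hub of $x_i$ and its label in every column in the span of these columns. It therefore probes at most $d$ hubs of $x_i$, and $Q=O(q\log^2n)$ moves suffice. If an assumption fails, the player simply stops after at most $Q$ moves.

When $x_i$ is retained, the simulation is exact. A reached block of $x_i$ is then either probed, or linked to a hub known to be true, so it is won. Lemma~\ref{lem:game} gives
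\begin{equation}\label{eq:alg}
\E[\ALG_{\alpha k}]\lesssim q\tau+rZ\left(\frac qF+\frac{q^2\Delta^2}{\tau F}+g\Delta\Big(\frac{q^2}{F^2}+\frac{q^3\Delta}{\tau Fs}\Big)\right).
\end{equation}

\paragraph{Lower bound on $\OPT_k$ and conclusion.}
Two independent uniform candidates share a block with probability at most $\tau\Delta/F$. By~\eqref{eq:params}, each $x_i$ is retained with probability at least $1/2$. A retained candidate reaches its $\tau\Delta$ blocks along edges of capacity at least $5$. Inside these blocks the capacities are below $4$ and decrease with depth, so every edge is revealed. Hence
\begin{equation}\label{eq:opt}
\E[\OPT_k]\ge r\tau\Delta Z/2.
\end{equation}
The competitive ratio is at least $\E[\OPT_k]/\E[\ALG_{\alpha k}]$. It remains to choose the parameters. Let $\varepsilon>0$ be a small constant, and assume that $n$ is large.

\smallskip\noindent\textbf{Case 1: the bound $n^{5/9}/q^4$.}
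Let $w$ be the largest power of two with $w^9\le\varepsilon n$, and take
\[
d=3,\qquad r=1,\qquad s=\Delta=w,\qquad\tau=F=w^2,\qquad Z=w^4.
\]
Then~\eqref{eq:params} holds, and the graph has $O(w^9)\le n$ vertices. The bracket in~\eqref{eq:alg} is $\lesssim q^4/w^2$, so $\E[\ALG_{\alpha k}]\lesssim q^4w^2$. By~\eqref{eq:opt}, $\E[\OPT_k]\ge w^7/2$. The ratio is $\gtrsim w^5/q^4\approx n^{5/9}/q^4$.

\smallskip\noindent\textbf{Case 2: the bound $\min(\rho_1,\rho_3)$.}
Let $\Delta\ge1$ be the largest power of two with
\[
kq^6\Delta^7\le n\qquad\text{and}\qquad q^6\Delta^{11}\le(\varepsilon/4)^2nk.
\]
If there is none, then $\min(\rho_1,\rho_3)=O(\rho_0)$ and the tree bound suffices. Otherwise, let $F$ be the largest power of two that is at most $\varepsilon\sqrt{nk}/(q\Delta^{5/2})$, and take
\[
d=2,\qquad r=k,\qquad\tau=q\Delta^2,\qquad s=q^2\Delta^2.
\]
Let $Z$ be the smallest power of two that is at least $\tau F/k$.

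The second condition on $\Delta$ gives $F\ge2q^2\Delta^3=2q\tau\Delta$, and~\eqref{eq:params} follows. The number of vertices is $O(q^4\Delta^6F+q^2\Delta^5F^2/k)$. By the first condition on $\Delta$ and the choice of $F$, this is $O(\varepsilon n)\le n$.

Each of the four terms in the bracket of~\eqref{eq:alg} is at most $q/F$, so $\E[\ALG_{\alpha k}]\lesssim q\tau$. By~\eqref{eq:opt}, $\E[\OPT_k]\ge\tau^2\Delta F/2$. The ratio is therefore
\[
\gtrsim\frac{\tau\Delta F}q=\Delta^3F\approx\sqrt\Delta\cdot\frac{\sqrt{nk}}q\approx\min(\rho_1,\rho_3).
\]
This completes the proof of Theorem~\ref{thm:lb}.

\end{document}
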